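# On the probability that a numerical solution has a physical shadow

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper establishes that time discretization and random round-off each make shadowing solutions nonphysical with probability one. For every Runge–Kutta method and an open dense set of equations with a hyperbolic attractor, in any dimension, every shadow of almost every computed solution has biased long-time averages. We find the leading term of the bias. For unbiased random round-off, no global hyperbolicity is needed. One periodic orbit satisfying a generic condition forces every physical solution to be far from the computed one for a positive fraction of time.

## 1 Introduction

We show that the exact solutions which shadow a chaotic simulation generically fail to reproduce the statistics of the governing equation. Chandramoorthy and Wang [1] proved that shadowing solutions are almost surely nonphysical for one parameter perturbation of the tent map. They gave numerical evidence for several other one-dimensional maps, and predicted the same outcome when the perturbation is numerical error. We prove this prediction for time discretization of hyperbolic attractors (Theorem 1), and for random round-off in a much larger class of systems (Theorem 2). There are three consequences.

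- No Runge–Kutta method avoids nonphysical shadows, whatever its order and however small its step $h$.
- Passing to the shadow does not improve the order of accuracy of the standard schemes. For the classical fourth-order method, the shadow solves the equation exactly, yet its averages are generically wrong at order $h^4$.
- Unbiased errors produce biased shadows. A computed solution can have exactly the physical distribution while its shadow does not.

Section 2 reviews earlier work. Section 3 defines physical solutions and states two local estimates. Section 4 treats Runge–Kutta methods, and section 5 treats round-off. Section 6 discusses the scope of the results. The supplementary material, section 7, proves the local estimates.

## 2 Shadowing and earlier work

Near a uniformly hyperbolic set, every sufficiently accurate approximate solution stays close to an exact one for all time [2]. The shadowing lemma does not say whether this exact solution is typical. The question matters in sensitivity analysis, where Ni [3] studied the resulting systematic error. It also arises for learned models, whose statistical error Park, Yang and Chandramoorthy [4] bound under an assumption on the typicality of shadows.

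For two conjugate hyperbolic systems, the answer is classical. The conjugacy matches their physical measures precisely when it matches the unstable Jacobians of their periodic orbits [5, 6]. This principle underlies Katok's example [7] and rigidity theorems such as [8, 9].

It does not settle the case of a computation, for three reasons. A discretized flow is in general neither uniformly hyperbolic nor conjugate to the exact dynamics. The truncation error is dictated by the equation, so it cannot be chosen generically. Finally, noise provides no deterministic conjugacy, and its first-order effect averages out.

Related results bound the error from above. Reich [10] controlled computed averages by combining backward error analysis, shadowing and large deviations. Kifer [11] proved convergence of noisy statistics as the noise vanishes. Ornstein and Weiss [12] studied a form of stability in which typical orbits are matched outside a small fraction of time. Our theorems give lower bounds, and Theorem 1 gives exact asymptotics. To our knowledge, neither was previously known.

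We borrow several ideas. Lemma 2 is a time-dependent form of the Bowen–Ruelle volume lemma [5], which we use in a standard large deviation argument [13]. Feng and Shang [14] used the fact that a stability function is never the exponential to obstruct volume preservation. Cvitanović, Dettmann, Mainieri and Vattay [15] computed the noise coefficient of section 5 for one-dimensional maps by perturbative expansion.

## 3 What decides whether a shadow is physical?

### 3.1 Physical solutions

A *limit distribution* of a solution is a weak limit point of its empirical distributions as the averaging time tends to infinity. Given the physical measure $\mu$, a solution is *physical* if its empirical distributions converge to $\mu$.

By a *hyperbolic attractor* of a flow we mean a compact, transitive, uniformly hyperbolic attracting set with no equilibria and with unstable dimension $d_u\ge1$. Its physical measure is the Sinai–Ruelle–Bowen (SRB) measure. For an invariant measure $\nu$ on it, put

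$$\Delta(\nu)=\int(\text{sum of the positive Lyapunov exponents})\,d\nu-\operatorname{ent}(\nu),$$

where $\operatorname{ent}$ is entropy. Then $\Delta(\nu)\ge0$, with equality only for $\nu=\mu$ [5]. Throughout, smooth means $C^\infty$.

### 3.2 How many initial conditions follow a given solution?

For a tilted tent map, the probability of an itinerary is the product of the inverse absolute slopes along it. The shadow has the same itinerary, so its statistics are set by the slopes of the *perturbed* map. The next two lemmas extend this observation.

Write $v=(u,s)\in\mathbb R^{d_u}\times\mathbb R^{d_s}$ and $|v|=\max(|u|,|s|)$. The norms may depend on the time index $k\in\mathbb Z$, provided they are uniformly equivalent. Let $T_k(v;a)$ be smooth maps on a fixed neighborhood of $(0;0)$, with each derivative bounded uniformly in $k$. Assume

$$T_k(0;0)=0,\qquad D_vT_k(0;0)=\operatorname{diag}(A_k,B_k),\qquad \|A_k^{-1}\|,\ \|B_k\|\le\theta_0<1 .$$

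Given a parameter sequence $a=(a_k)$ that is small in $\ell^\infty$, abbreviate $T_k=T_k(\cdot\,;a_k)$.

**Lemma 1.** *There is a unique small orbit $\bar v_{k+1}=T_k(\bar v_k)$. There is a unique small sequence of linear maps $Y_k:\mathbb R^{d_u}\to\mathbb R^{d_s}$ whose graphs are carried to one another by $D=DT_k(\bar v_k)$. Put*

$$\ell_k(a)=\log|\det(D_{uu}+D_{us}Y_k)|.$$

*These objects are smooth in $a\in\ell^\infty$, with each derivative bounded uniformly in $k$. For some $\theta<1$,*

$$|\partial\bar v_k/\partial a_i|+\|\partial\ell_k/\partial a_i\|_{C^2}\le C\theta^{|k-i|}.\tag{1}$$

To handle flows, we add a clock variable $t\in\mathbb R$ and consider the maps

$$(v,t)\mapsto\big(T_k(v)+E_k(v,t),\ t+\tau_k(v,t)\big),\tag{2}$$

where $\|E_k\|_{C^1}\le\eta$, $|\partial_t\tau_k|\le\eta$ and $|\partial_v\tau_k|\le C$. An orbit *survives $n$ steps* if $|v_k|\le\delta$ for $0\le k\le n$.

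**Lemma 2.** *Fix a sufficiently small $\delta>0$, and let $\|a\|_\infty$ and $\eta$ be small in terms of $\delta$. Uniformly in $|s_0|\le\delta$, $t_0$ and $n$,*

$$\operatorname{Leb}\{u_0:\text{the orbit survives $n$ steps}\}=\exp\Big(-\sum_{k=0}^{n-1}\ell_k(a)+O(1+n\eta)\Big).$$

*If every $E_k=0$, each survivor also satisfies $|u_0-\bar u_0|\le\max(|s_0-\bar s_0|,\,2\delta\theta^n)$.*

The constants depend only on $\delta$ and the assumed bounds. We will also use the Landau–Kolmogorov inequality on a fixed interval:

$$\|g\|_{C^j}\le C_j\|g\|_{C^0}^{1/2}\|g\|_{C^{2j}}^{1/2}.\tag{3}$$

## 4 Are the shadows of Runge–Kutta solutions physical?

### 4.1 The bias of the shadow

Let $f$ be a smooth vector field on $\mathbb R^d$ with flow $\varphi^t$, hyperbolic attractor $\Lambda$ and SRB measure $\mu$. Only its values near $\Lambda$ matter, so we take $f$ compactly supported. Let $\Phi_h$ be an explicit or implicit Runge–Kutta method of order $p\ge1$. The computed solution is

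$$x_{n+1}=\Phi_h(x_n)+e_n,$$

where the additional errors $e_n$ do not depend on $x_0$ and may be zero.

The solution through $y$ is a *$\delta$-shadow* if $|\varphi^{\alpha(nh)}(y)-x_n|\le\delta$ for all $n\ge0$. Here $\alpha$ is some time change with $\alpha(0)=0$ and difference quotients in $[1-\delta,1+\delta]$.

We recall backward error analysis [16, Chapter IX]. For each $N$ there is a modified field

$$f_h=f+hf_1+\dots+h^Nf_N$$

whose flow $\varphi_h^t$ satisfies $\|\Phi_h-\varphi_h^h\|_{C^1}=O(h^{N+2})$. Each $f_j=f_j[f]$ is a fixed linear combination of the elementary differentials of $f$ indexed by rooted trees with $j+1$ vertices. Moreover, $f_j=0$ for $1\le j<p$.

Every periodic orbit $\gamma\subset\Lambda$ continues to a periodic orbit of $f_h$. Let $L(\gamma,h)$ be the logarithm of the product of the moduli of its unstable Floquet multipliers. The Taylor coefficients $L_j(\gamma)$ in $h$ do not depend on $N\ge j$. Define

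$$r=\inf\{j\ge1:\ L_j(\gamma)\ne0\text{ for some periodic }\gamma\subset\Lambda\}.$$

Clearly $r\ge p$. The stability function $R$ of the method is rational, so it differs from $e^z$. Hence, for some finite $q\ge p$,

$$\log R(z)=z+c_qz^{q+1}+O(z^{q+2}),\qquad c_q\ne0 .$$

For the Euler, Heun and classical fourth-order methods, $q=p$.

**Theorem 1.** *Fix a Runge–Kutta method.*

*(a) Among smooth vector fields whose attractor in a given trapping region is a hyperbolic attractor, those with $r\le q$ form a $C^\infty$-open and dense set.*

*(b) Suppose $r<\infty$. There are positive constants $\delta,h_0,\kappa,C$, a neighborhood $U$ of $\Lambda$, and a nonzero linear functional $b$ with the following property. Let $0<h<h_0$ and $\sup|e_n|\le h^{2r+4}$. Every computed solution starting in $U$ has a $\delta$-shadow. For Lebesgue almost every $x_0\in U$, every limit distribution $\nu$ of every $\delta$-shadow satisfies*

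$$\Big|\int J\,d\nu-\int J\,d\mu-h^rb(J)\Big|\le Ch^{r+1}\|J\|_{C^1}\quad\text{for all }J\in C^1,\tag{4}$$

$$|\Delta(\nu)-\kappa h^{2r}|\le Ch^{2r+1}.\tag{5}$$

*In particular, almost no computed solution has a physical $\delta$-shadow.*

### 4.2 Every method moves the multipliers

We first prove (a). Evaluating $L_q$ directly would involve all the trees of the method. Instead, we deform $f$ until the stability function dominates, and return to small deformations by analyticity.

**Lemma 3.** *For each periodic orbit $\gamma\subset\Lambda$ there is a smooth field $g$, vanishing on $\gamma$, such that the coefficient $L_q(\gamma)$ of $f+\lambda g$ is nonzero for all $\lambda\ge0$ outside a discrete set.*

*Proof.* Parametrize $\gamma$ by time $\sigma\in\mathbb R/T\mathbb Z$. A nearby point is uniquely $x=\gamma(\sigma)+v$, with $v$ in the sum $E^u_\sigma\oplus E^s_\sigma$ of the unstable and stable Floquet spaces. Let $\Pi_\sigma$ be the projection onto $E^u_\sigma$. Set $g(x)=\Pi_\sigma v$ near $\gamma$, and cut it off smoothly.

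In a periodic frame, the linearization of $f$ in $v$ is $v'=\mathcal A(\sigma)v$. Its propagator $X(\sigma,\sigma')$ preserves the splitting. Adding $\lambda g$ multiplies the unstable multipliers by $e^{\lambda T}$ and leaves the others unchanged. Thus $\gamma$ is a hyperbolic periodic orbit for all $\lambda\ge0$.

Consider the return map of the modified field of $f+\lambda g$. Its Taylor coefficients at $(v,h)=(0,0)$ solve variational equations along the fixed curve $\gamma$, with coefficients polynomial in $\lambda$. By hyperbolicity, $L_q$ is an analytic function of finitely many of them. So $L_q$ is real analytic in $\lambda$ near $[0,\infty)$, and it suffices to prove

$$L_q=c_qd_uT\lambda^{q+1}+O(\lambda^q)\qquad(\lambda\to\infty).\tag{6}$$

Take $N=q$ and $h=z/\lambda$. For $j\ge1$, the field $f_j[f+\lambda g]$ is a polynomial in $\lambda$ of degree at most $j+1$. We examine its two highest coefficients.

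- The coefficient of $\lambda^{j+1}$ is $f_j[g]$. Near $\gamma$, the field $g$ is tangent to the affine spaces $\sigma=\text{const}$ and is affine on each. Hence branched trees contribute zero. The unbranched tree contributes $(Dg)^jg=g$, multiplied by the coefficient of $z^{j+1}$ in $\log R$.
- The coefficient of $\lambda^j$ comes from trees in which exactly one vertex carries $f$. On $\gamma$, a leaf carrying $g$ gives zero, so only $(Dg)^jf$ remains. This also vanishes on $\gamma$, because $g$ vanishes along $\gamma$.

With $\Theta(z)=1+c_qz^q$, the modified field near $\gamma$ is therefore

$$\lambda\Theta(z)g+f+zF_1+(z/\lambda)F_2 .$$

Here $F_1,F_2$ are smooth in $x$ and polynomial in $z$ and $1/\lambda$, and $F_1=0$ on $\gamma$. Substituting $v=w/\lambda$ gives

$$\dot\sigma=1+Q_1/\lambda,\qquad \dot w=(\lambda\Theta\Pi+\mathcal A)w+Q_2,$$

with $Q_1=O(|w|+|z|)$ and $Q_2=O(|w|^2+|z|)$. Both are smooth in $(\sigma,w,z,1/\lambda)$, including at $1/\lambda=0$. Dividing the two equations,

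$$dw/d\sigma=(\lambda\Theta\Pi+\mathcal A)w+Q,\tag{7}$$

where $Q$ is smooth in the same sense and $Q=O(|w|^2+|z|)$.

The Green's function of the linear part is $X(\sigma,\sigma')(I-\Pi)$ for $\sigma'<\sigma$, and $-e^{-\lambda\Theta(z)(\sigma'-\sigma)}X(\sigma,\sigma')\Pi$ for $\sigma'>\sigma$. For small $z$, each $z$-derivative of $e^{-t\Theta(z)}$ is bounded uniformly in $t\ge0$. So the Green's operator on periodic continuous functions, and each of its $z$-derivatives, is bounded uniformly in $\lambda\ge1$.

The contraction principle now gives the periodic solution $w=O(z)$ of (7) on a fixed interval of $z$. Its $z$-derivatives are bounded uniformly in $\lambda$. The same holds for $B=\partial_wQ=O(z)$, evaluated along this solution.

The unstable bundle of this solution is the graph of a map $Y:E^u\to E^s$ solving a Riccati equation. The linear part of that equation has the exponentially contracting propagator

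$$Y\mapsto e^{-\lambda\Theta(z)(\sigma-\sigma')}X(\sigma,\sigma')\,Y\,X(\sigma',\sigma),\qquad\sigma\ge\sigma'.$$

The remaining term is $(I-\Pi-Y\Pi)B(I+Y)$. The same argument therefore bounds the $z$-derivatives of $Y$ uniformly in $\lambda$. By Liouville's formula, the logarithm of the unstable Jacobian over one period is

$$L_0+\lambda\Theta(z)d_uT+\int_0^T\operatorname{tr}\big(\Pi B(I+Y)|_{E^u}\big)\,d\sigma ,$$

where $L_0$ is its value for $f$. The coefficient of $z^q$ is $\lambda c_qd_uT+O(1)$. Since $z=\lambda h$, this proves (6). ∎

Hyperbolic attractors and their periodic orbits persist under small perturbations, and each $L_j(\gamma)$ is continuous in $f$. This gives openness in (a). Lemma 3, with $\lambda$ arbitrarily small, gives density.

### 4.3 From multipliers to statistics

We now prove (b), taking $N=2r+2$. Given $\delta$, computed solutions stay near $\Lambda$ and have $\delta$-shadows once $U$ and $h$ are small [2]. It remains to find the statistics of these shadows.

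**Step 1: interpolating the scheme.** Let $\beta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Put

$$D_n(x)=\varphi_h^{-h}(\Phi_h(x)+e_n)-x,$$

so that $\|D_n\|_{C^1}=O(h^{2r+4})$. The diffeomorphisms

$$x\mapsto\varphi_h^t\big(x+\beta(t/h)D_n(x)\big),\qquad0\le t\le h,$$

join the identity to the $n$th computed step. Concatenating them gives a smooth equation $\dot x=G(t,x)$ with $x(nh)=x_n$. Differentiating the formula, we find

$$\|G-f_h\|_{C^1(t,x)}\le Ch^{-2}\sup_n\|D_n\|_{C^1}=O(\eta),\qquad\eta:=h^{2r+2}.\tag{8}$$

Set $G=f_h$ for $t<0$.

**Step 2: the modified expansion rate.** For $y\in\Lambda$, let $\mathcal N_y$ be the hyperplane through $y$ orthogonal to $f(y)$. Apply Lemma 1, with $a_k=h$ and adapted norms, to the transition maps of $f_h$ from $\mathcal N_{\varphi^ky}$ to $\mathcal N_{\varphi^{k+1}y}$. We obtain a point $H_h(y)\in\mathcal N_y$ and an unstable space at that point.

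This is the usual construction of structural stability [17]. The map $H_h$ is an orbit equivalence onto the attractor of $f_h$. Both $H_h$ and the unstable spaces are Hölder in $y$, uniformly for small $|h|$.

Let $\Psi_h(y,t)$ be the logarithm of the volume expansion of this unstable space between $\mathcal N_y$ and $\mathcal N_{\varphi^ty}$. It is an additive cocycle over $\varphi^t$. So $\psi_h(y)=\Psi_h(y,1)$ satisfies

$$\int_0^T\psi_h(\varphi^ty)\,dt=\Psi_h(y,T)+O(1),\qquad\int_\gamma\psi_h\,dt=L(\gamma,h).\tag{9}$$

Also $\sum_{k=0}^{n-1}\ell_k=\Psi_h(y,n)+O(1)$.

By Lemma 1, each $h$-derivative of $\psi_h$ is uniformly bounded. Applying (3) to $h\mapsto\psi_h(y)-\psi_h(y')$ shows that these derivatives are uniformly Hölder, with half the exponent. Thus $h\mapsto\psi_h$ is smooth into a Hölder space (compare [18]).

**Step 3: a volume bound.** Fix a small $\delta_1$. Let $V(y,T)$ be the set of $x_0$ for which $|x(t)-\varphi^{\alpha(t)}y|\le\delta_1$ as long as $\alpha(t)\le T$, for some time change $\alpha$ with difference quotients within $\delta_1$ of $1$.

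Such a curve $x(t)$ crosses the sections $\mathcal N_{\varphi^ky}$ in order, within $O(\delta_1)$ of their base points, at intervals $1+O(\delta_1)$. By (8) and the implicit function theorem, the crossing points and times evolve by maps of the form (2), with error $O(\eta)$. The map from $x_0$ to the point and time of crossing $\mathcal N_{\varphi^1y}$ is injective, with Jacobian bounded away from zero. Lemma 2, Fubini's theorem and (9) give

$$\operatorname{Leb}V(y,T)\le C\exp\Big(-\int_0^T\psi_h(\varphi^ty)\,dt+C\eta T\Big).\tag{10}$$

**Step 4: symbolic dynamics.** We use the following standard facts [5, 6, 19, 20].

1. The flow on $\Lambda$ is a finite-to-one Hölder factor of a suspension over a mixing subshift of finite type $\Sigma$, with positive Hölder roof $\tau$. Write $y(\omega)$ for the point coded by $\omega$, and put $\widehat J(\omega)=\int_0^{\tau(\omega)}J(\varphi^ty(\omega))\,dt$. A shift-invariant probability $\rho$ gives a flow-invariant probability $\nu$ with
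$$\int J\,d\nu=\frac{\int\widehat J\,d\rho}{\int\tau\,d\rho},\qquad\operatorname{ent}(\nu)=\frac{\operatorname{ent}(\rho)}{\int\tau\,d\rho}.\tag{11}$$

2. The pressure $P(A)=\sup_\rho(\operatorname{ent}(\rho)+\int A\,d\rho)$ satisfies $\operatorname{ent}(\rho)=\inf_{A\in C(\Sigma)}(P(A)-\int A\,d\rho)$. For Hölder $A$, the sum of $\sup e^{S_nA}$ over cylinders of length $n$ is at most $C_Ae^{nP(A)}$. Here $S_n$ denotes the Birkhoff sum.

3. The pressure is analytic on each Hölder space, and its derivative is the equilibrium state. Its Hessian is positive in every direction that is not cohomologous to a constant.

4. We have $P(-\widehat\psi_0)=0$, and the equilibrium state $\rho_0$ of $-\widehat\psi_0$ corresponds to $\mu$.

Periodic measures are dense among shift-invariant measures. Hence continuous functions with the same periodic sums have the same invariant integrals and the same pressure.

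Through $H_h$, the same $\Sigma$ codes the attractor of $f_h$, with a different roof. By (9), the logarithmic unstable Jacobian in that coding has the same periodic sums as $\widehat\psi_h$. Fact 4, applied to $f_h$, gives

$$P(-\widehat\psi_h)=0.\tag{12}$$

**Step 5: constraining every shadow.** The local strong stable manifolds of $\Lambda$ fill a neighborhood of it [5]. So we may replace a shadow by a solution in $\Lambda$ with the same limit distributions. For small $\delta$ and $U$, the replacement is a $\delta_1/3$-shadow. Write its initial point as $\varphi^ty(\omega)$, with $0\le t<\tau(\omega)$.

Group the pairs $(\omega,t)$ according to the symbols $\omega_{-M},\dots,\omega_{n+M}$ and the value of $t$ to within $1/M$. For a large fixed $M$, two solutions in one group stay within $\delta_1/3$ of each other up to time $S_n\tau$. By (10), the initial conditions with a shadow in a given group have measure at most $C\exp(-S_n\widehat\psi_h+C_1\eta n)$.

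Fix a Hölder function $A$ and $\zeta>0$. Sum this bound over the groups that contain a sequence with

$$S_nA(\omega)\ge n\big(P(A-\widehat\psi_h)+C_1\eta+\zeta\big).$$

By fact 2, the sum is $O(e^{-n\zeta})$. Apply the Borel–Cantelli lemma for rational $\zeta$ and a countable uniformly dense set of Hölder functions. For almost every $x_0$, every limit distribution $\rho$ of the code of every shadow then satisfies

$$\int A\,d\rho\le P(A-\widehat\psi_h)+C_1\eta.\tag{13}$$

Both sides are continuous in the uniform norm, so (13) holds for all continuous $A$. Every limit distribution $\nu$ of the shadow comes from such a $\rho$ through (11).

**Step 6: expansion in $h$.** Let $\psi^{(j)}$ be the Taylor coefficients of $\psi_h$. For $1\le j<r$, the function $\widehat{\psi^{(j)}}$ has zero periodic sums. We may therefore replace $\widehat\psi_h$ in (12) and (13) by $\widehat\psi_0+Z$, where

$$Z=h^r\chi+O(h^{r+1})\ \text{ in Hölder norm},\qquad\chi=\widehat{\psi^{(r)}} .$$

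Let $K$ be the Hessian of $P$ at $-\widehat\psi_0$. Expanding (12) gives

$$\int Z\,d\rho_0=\tfrac12K(\chi,\chi)h^{2r}+O(h^{2r+1}).\tag{14}$$

In particular, $\int\chi\,d\rho_0=0$. By the definition of $r$, the function $\chi$ has a nonzero periodic sum. So it is not cohomologous to a constant, and $K(\chi,\chi)>0$.

Apply (13) to $\pm h^{r+1}A/\|A\|$, where $\|A\|$ is the Hölder norm. By (12) and $\eta=h^{2r+2}$,

$$\int A\,d\rho=DP(-\widehat\psi_0-Z)A+O(h^{r+1}\|A\|)=\int A\,d\rho_0-h^rK(\chi,A)+O(h^{r+1}\|A\|).\tag{15}$$

Put $\bar\tau=\int\tau\,d\rho_0$. Taking $A=\widehat J$ and $A=\tau$ proves (4), with

$$b(J)=-\frac1{\bar\tau}K\Big(\chi,\ \widehat J-\tau\int J\,d\mu\Big).$$

We have $b(\psi^{(r)})=-K(\chi,\chi)/\bar\tau\ne0$. Approximating $\psi^{(r)}$ by smooth functions in a weaker Hölder norm gives a smooth $J$ with $b(J)\ne0$.

Finally, (12), (13) and fact 2 imply

$$0\le\int(\widehat\psi_0+Z)\,d\rho-\operatorname{ent}(\rho)\le C_1\eta.$$

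By (14) and (15), $\int Z\,d\rho=-\tfrac12K(\chi,\chi)h^{2r}+O(h^{2r+1})$. Since $\Delta(\nu)=(\int\widehat\psi_0\,d\rho-\operatorname{ent}(\rho))/\int\tau\,d\rho$, we obtain (5) with $\kappa=K(\chi,\chi)/(2\bar\tau)$. ∎

## 5 What about round-off error?

### 5.1 One periodic orbit is enough

We now drop uniform hyperbolicity. Let $\varphi$ be a continuous map of $\mathbb R^d$ or of a flat torus. Let $U$ be compact, with $\varphi(U)\subset\operatorname{int}U$. Assume that $\Lambda=\bigcap_{n\ge0}\varphi^n(U)$ is *chain transitive*: any two of its points are joined by pseudo-orbits with arbitrarily small jumps. We model round-off by

$$x_{n+1}=\varphi(x_n)+\varepsilon\xi_n .$$

The $\xi_n$ are independent copies of a bounded random vector $\xi$ with mean zero. Its density is bounded, and is bounded away from zero near the origin. For small $\varepsilon$, a computed solution starting in $U$ stays there.

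Let $\gamma=(\gamma_k)\subset\Lambda$ be a hyperbolic periodic orbit of period $m$, with $d_u\ge1$. Assume that $\varphi$ is smooth near $\gamma$. Lemma 1 applies, in coordinates adapted to the splitting, to

$$T_k(v;z_k)=\varphi(\gamma_k+v)-\gamma_{k+1}+z_k .$$

Let $\zeta^{[i]}$ be the sequence with entry $\zeta$ at time $i$ and zeros elsewhere. Define

$$W_i(\zeta)=\exp\Big(-\sum_{k\in\mathbb Z}\big[\ell_k(\zeta^{[i]})-\ell_k(0)\big]\Big),\qquad c(\gamma)=\frac1{2m}\sum_{i=0}^{m-1}\mathbb E\big[D^2W_i(0)(\xi,\xi)\big].$$

The series converges in $C^3$ by (1). The number $c(\gamma)$ depends continuously on the derivatives of $\varphi$ along $\gamma$ up to order three, that is, on its 3-jet.

**Theorem 2.** *(a) For a given noise, $c(\gamma)\ne0$ for an open dense set of hyperbolic 3-jets along $\gamma$ with $d_u\ge1$.*

*(b) Suppose $c(\gamma)\neq0$. There is $\delta>0$ with the following property. For every invariant probability $\mu$ and every $0<\varepsilon<\varepsilon_0(\mu)$, there is $\kappa>0$ such that, for each $x_0\in U$, almost surely*

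$$\liminf_{N\to\infty}\frac1N\#\{n<N:\ |\varphi^n(y)-x_n|>\delta\}\ge\kappa\tag{16}$$

*simultaneously for all $y$ whose empirical distributions converge to $\mu$.*

Taking $\mu$ to be a physical measure excludes physical shadows, even if mismatches are allowed on a set of times of density zero. On hyperbolic attractors of diffeomorphisms, shadows exist. For an open dense set of such systems, they are therefore almost surely nonphysical.

### 5.2 Examples

Consider a one-dimensional fixed point with multiplier $a$, where $|a|>1$. Let $\Gamma$ be the linearizing coordinate, so that $\Gamma\circ T=a\Gamma$ and $\Gamma'(0)=1$, with $T=T_0(\cdot\,;0)$. Then

$$W_0(\zeta)=\lim_{n\to\infty} a^n(T^{-n})'(-\zeta)=\Gamma'(-\zeta).$$

Comparing Taylor coefficients in $\Gamma\circ T=a\Gamma$, as in [15], gives

$$c(\gamma)=\frac{\mathbb E\xi^2}2\cdot\frac{3(\varphi'')^2-(a-1)\varphi'''}{a(a-1)^2(a+1)} .$$

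For a quadratic map, $c(\gamma)\ne0$. So Theorem 2 applies to every logistic map with parameter below $4$ that is transitive on its core interval.

It also applies to the pinched tent maps of [1], viewed on $\mathbb R/2\mathbb Z$, for every parameter $0<s<1$. Their inverse branches are quadratic, so $\varphi'''=3(\varphi'')^2/a$ at the interior fixed point. The numerator above is then $3(\varphi'')^2/a\ne0$.

Next, for small $s\ne0$, consider the area-preserving Anosov map

$$\varphi(x,y)=(2x+y+s\sin2\pi x,\ \ x+y+s\sin2\pi x)\pmod 1 .$$

Its second derivatives vanish at the fixed point $0$. To second order in the errors, $\ell_k-\ell_k(0)$ is thus a constant times the square of the $x$-coordinate of $\bar v_k$. The constant is nonzero, because the left and right unstable eigenvectors of $D\varphi(0)$ have positive entries. All the terms in $c(\gamma)$ have the same sign, and the term at the time of the error is nonzero. Hence $c(\gamma)\ne0$.

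Area is stationary for the noisy map. It is the only stationary probability, by the lower bound on transition densities in the proof of Lemma 5. Breiman's law of large numbers [21] then shows that the computed solution is almost surely uniformly distributed. It has exactly the physical distribution, while its shadow is almost surely nonphysical.

### 5.3 Noise changes the escape rate

Let $z=(\varepsilon\xi_0,\dots,\varepsilon\xi_{n-1})$, extended by zeros. Put

$$F_n(z)=\sum_{k=0}^{n-1}\ell_k(z),\qquad\pi_n=\mathbb E\,e^{-F_n(z)},\qquad\bar\ell=\frac1m\sum_{k=0}^{m-1}\ell_k(0).$$

By Lemma 2, $\pi_n$ is comparable to the expected volume that stays near $\gamma$ for $n$ steps.

**Lemma 4.** *Uniformly in $n$ and small $\varepsilon$,*

$$\log\pi_n=n\big(-\bar\ell+c(\gamma)\varepsilon^2\big)+O(1+n\varepsilon^3).$$

*Proof.* By (1), $\partial_iF_n=\partial F_n/\partial z_i$ is bounded in $C^2$, uniformly in $i$ and $n$. Let $z^i$ keep the first $i$ entries of $z$ and replace the others by zero. Then $e^{F_n(0)-F_n(z)}=\prod_{i<n}Q_i$, where $Q_i=e^{F_n(z^i)-F_n(z^{i+1})}$. Since $\mathbb E\xi=0$, Taylor's theorem gives

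$$\mathbb E[Q_i\mid\xi_0,\dots,\xi_{i-1}]=1+\frac{\varepsilon^2}2\mathbb E_\xi\big[(\partial_iF_n(z^i)\xi)^2-\partial_i^2F_n(z^i)(\xi,\xi)\big]+O(\varepsilon^3).$$

Replacing $z^i$ by $0$ costs $O(\varepsilon^3)$, because $\|z^i\|_\infty=O(\varepsilon)$. Extending the sum over $k$ to all integers costs $O(\varepsilon^2\theta^i+\varepsilon^2\theta^{n-i})$. The conditional expectation is therefore

$$1+\tfrac12\varepsilon^2\,\mathbb E[D^2W_i(0)(\xi,\xi)]+O(\varepsilon^3+\varepsilon^2\theta^i+\varepsilon^2\theta^{n-i}),$$

with deterministic error bounds. Integrate successively from $i=n-1$ down to $0$, and use $F_n(0)=n\bar\ell+O(1)$. ∎

### 5.4 A physical solution cannot match this rate

Call $j$ an *$(n,\delta)$-visit* of a sequence if $|x_{j+k}-\gamma_k|\le\delta$ for $0\le k\le n$.

**Lemma 5.** *Fix a small $\delta$, and then a small $\varepsilon$. There are $C$ and $n_0$ such that, almost surely, for all $n\ge n_0$:*

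- *the $(n,4\delta)$-visits of the computed solution have upper density at most $C\pi_n$;*
- *its $(n,\delta)$-visits have lower density at least $\pi_n/(Cn)$.*

*Proof.* Euclidean balls contain, and are contained in, boxes of comparable size in the adapted norms. So Lemma 2 applies to both kinds of visit, with $E_k=0$ and $\eta=0$.

Given $x_0,\dots,x_{j-1}$, the point $x_j$ has bounded density and is independent of $\xi_j,\xi_{j+1},\dots$. By Lemma 2, the conditional probability of a visit at $j$ is at most $C\pi_n$. Apply the strong law for bounded martingale differences on each residue class modulo $n+1$. This gives the upper bound.

For the lower bound, choose $r_0>0$ so that the density of $\varepsilon\xi$ is bounded below on the ball of radius $2r_0$. Every orbit in $U$ approaches $\Lambda$. Hence each $x\in U$ is joined to $\gamma_0$ by a pseudo-orbit with jumps smaller than $r_0$. Computed solutions starting near $x$ follow it with probability bounded below.

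Let $B$ be the ball of radius $r_0$ about $\gamma_0$. By compactness, there are $M_1$ and $c_1>0$ with the following property. From each $x\in U$, the law at some time $1\le j(x)\le M_1$ dominates $c_1\operatorname{Leb}$ on $B$.

Now restrict the next $M_2$ errors to a small ball. By (1), a large $M_2$ and a sufficiently small ball make $|\bar v_0|$ as small as we wish, uniformly in the later errors. By the last assertion of Lemma 2, for $n\ge n_0$ all survivors with $s_0$ in a fixed small ball lie in $B$. Their volume is at least $e^{-F_n(z)}/C$.

The restriction has a fixed positive probability, and changing $M_2$ entries of $z$ changes $F_n$ by $O(1)$. So, conditionally on the past, each block of $M_1+n$ steps contains a complete $(n,\delta)$-visit with probability at least $\pi_n/C$. The martingale strong law over successive blocks gives the lower bound. ∎

*Proof of Theorem 2(b).* Put

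$$a_n=\mu\{y:|\varphi^k(y)-\gamma_k|\le2\delta\text{ for }0\le k\le n\},\qquad S=\limsup_{n\to\infty}\frac1n\log a_n\in[-\infty,0].$$

Neither depends on $\varepsilon$. The set defining $a_n$ is closed, and it lies in the open set defined by strict inequalities with $3\delta$.

Let the empirical distributions of $y$ converge to $\mu$. Then its $(n,2\delta)$-visits have upper density at most $a_n$, and its $(n,3\delta)$-visits have lower density at least $a_n$.

Let $\kappa_y$ be the left side of (16). Each mismatch belongs to at most $n+1$ windows of length $n+1$. Comparing visits along a subsequence that realizes $\kappa_y$, Lemma 5 gives, for $n\ge n_0$,

$$\frac{\pi_n}{Cn}\le a_n+(n+1)\kappa_y,\qquad a_n\le C\pi_n+(n+1)\kappa_y.\tag{17}$$

By Lemma 4, the limit points of $n^{-1}\log\pi_n$ lie in a closed interval $I_\varepsilon$ of length $O(\varepsilon^3)$, centered at $-\bar\ell+c(\gamma)\varepsilon^2$. For all small $\varepsilon>0$, we have $S\notin I_\varepsilon$. If $S=-\bar\ell$, this follows from $c(\gamma)\ne0$. Otherwise it follows because $I_\varepsilon$ shrinks to $-\bar\ell$.

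If $S$ lies below $I_\varepsilon$, then $\pi_n/(Cn)>a_n$ for some $n\ge n_0$. If it lies above, then $a_n>C\pi_n$ for some $n\ge n_0$. In either case, (17) bounds $\kappa_y$ below by a positive constant independent of $y$, of $x_0$ and of the realization of the noise. ∎

*Proof of Theorem 2(a).* Openness follows from continuity. For density, change $\varphi$ near $\gamma_0$ so as to add $(t\,u_1^3A_0e_1,\,0)$ to $T_0$. Here $u_1$ is the first unstable coordinate and $e_1$ is its basis vector.

This changes $\bar v_k$ and $Y_k$ only at third order in $z$. Up to third-order terms, it adds $3t\,\bar u_{k,1}^2$ to $\ell_k$ when $m$ divides $k$, and leaves the other $\ell_k$ unchanged. So $c(\gamma)$ is affine in $t$, with slope $-3/m$ times a sum of mean squares of linear responses.

One of these responses is the first coordinate of $-A_0^{-1}\xi^u$, where $\xi^u$ is the unstable component of $\xi$. Its mean square is positive because $\xi$ has a density. Thus $c(\gamma)$ vanishes for only one value of $t$. ∎

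## 6 Discussion and outlook

Both theorems rest on the same mechanism. A computed solution lingers near an unstable orbit for times set by the expansion rates of the computation, and its shadow must do the same. Generically, a Runge–Kutta method changes these rates at order $h^r$, and unbiased noise changes them at order $\varepsilon^2$. On a hyperbolic attractor, (4) also limits the damage: the shadow is nonphysical, but its bias tends to zero at a known rate.

The proof of Theorem 1(b) uses only a smooth family $f_h$ and the estimate (8). It therefore covers any consistent one-step method that is smooth in $(h,x)$. It also covers exact solutions of an equation with a perturbed parameter $h$. In that case, when $r=1$, the shadow's average of $J$ drifts at the rate $b(J)$, which shadowing-based sensitivity methods take to be zero.

Some nondegeneracy is needed in Theorem 2. For the doubling map, the shadow starts at $x_0$ plus a function of the noise. If $x_0$ is uniform and independent of the noise, the shadow is almost surely physical.

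Theorem 1 assumes uniform hyperbolicity, so it does not cover the Lorenz equations. Theorem 2 treats round-off as independent noise, and it does not determine the size of $\kappa$. We leave both extensions open.

## 7 Supplementary material

### 7.1 Proof of Lemma 1

The orbit is a fixed point of

$$s_{k+1}\leftarrow T_k^s(v_k),\qquad u_k\leftarrow u_k+A_k^{-1}\big(u_{k+1}-T_k^u(v_k)\big).$$

Given the orbit, the graphs are a fixed point of

$$Y_{k+1}\leftarrow(D_{su}+D_{ss}Y_k)(D_{uu}+D_{us}Y_k)^{-1}.\tag{18}$$

For small $a$, both are smooth contractions of small balls in $\ell^\infty$. This gives existence, uniqueness and smooth dependence, with uniform bounds.

Differentiating either equation in $a_i$ gives a linear equation whose operator has norm less than one and couples only neighboring indices. For the orbit, the source term is supported at $i$ and $i+1$. The Neumann series then gives exponential decay of $\partial\bar v_k/\partial a_i$ in $|k-i|$.

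For the graphs, the source term therefore decays exponentially. So do $\partial Y_k/\partial a_i$ and $\partial\ell_k/\partial a_i$. Finally, apply (3) along line segments in a smaller ball of parameters. This gives the decay in $C^2$, with $\theta$ replaced by $\theta^{1/2}$. ∎

### 7.2 Proof of Lemma 2

Fix $\iota>0$ small in terms of $\theta_0$ and the assumed bounds. Multiply $t$ by a small constant, and take $\delta$, $\|a\|_\infty$ and $\eta$ small. On $\{|v|\le\delta\}\times\mathbb R$, the derivative of (2) is then within $\iota$ of $\operatorname{diag}(A_k,B_k,1)$. Its $v$-component is within $\iota\delta$ of $(A_ku,B_ks)$.

Consider a 1-Lipschitz graph $(s,t)=g(u)$ over $\{|u|\le\delta\}$, with $|s|\le\delta$. By the contraction principle, every $u'$ with $|u'|\le\delta$ is the unstable coordinate of the image of exactly one point of this graph. These images satisfy $|s'|\le(\theta_0+\iota)\delta\le\delta$. They form a graph with Lipschitz constant at most $(1+\iota)/(\theta_0^{-1}-\iota)\le1$.

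Start with the constant graph $(s_0,t_0)$. By induction, $u_0\mapsto u_n$ maps the survivors diffeomorphically onto $\{|u|\le\delta\}$. It remains to estimate its Jacobian.

Along a survivor, put $d_k=|v_k-\bar v_k|\le2\delta$. For $0<k<n$,

$$|s_k-\bar s_k|\le(\theta_0+\iota)d_{k-1}+\eta,\qquad|u_k-\bar u_k|\le\theta_0(d_{k+1}+\iota d_k+\eta).$$

Hence $d_k\le\theta\max(d_{k-1},d_{k+1})+C\eta$ for some $\theta<1$. Iterating gives

$$d_k\le C(\theta^k+\theta^{n-k}+\eta).$$

Let $\widetilde Y_k=\partial s/\partial u$ be the slope of the $k$th graph at the survivor. Since $|\partial t/\partial u|\le1$, these slopes obey (18) up to $O(\eta)$, with $D$ evaluated at $v_k$. Therefore

$$\|\widetilde Y_{k+1}-Y_{k+1}\|\le\theta\|\widetilde Y_k-Y_k\|+C(d_k+\eta).$$

The logarithm of the Jacobian of $u_k\mapsto u_{k+1}$ is $\ell_k(a)+O(d_k+\|\widetilde Y_k-Y_k\|+\eta)$. These errors sum to $O(1+n\eta)$, and a change of variables gives the volume formula.

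For the last assertion, suppose $E_k=0$ and $|u_0-\bar u_0|>|s_0-\bar s_0|$. This inequality persists along the orbit, and $|u_k-\bar u_k|$ grows by a factor of at least $\theta_0^{-1}-\iota\ge\theta^{-1}$ at each step. Since $|u_n-\bar u_n|\le2\delta$, we get $|u_0-\bar u_0|\le2\delta\theta^n$. ∎
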